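\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Flux}{Flux}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hM}{\widehat{M}}

\title{Flux and transgression for foliated sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real-cohomologically acyclic manifold with sphere boundary, Maruyama proved that a form of McDuff's secondary class transgresses to the Euler class of the boundary. We extend this transgression to every compact connected oriented manifold bounded by a real homology sphere, and to all Pontryagin classes. To do so we trivialize a flux class on the classifying space, which changes nothing in the acyclic case. We show that this step cannot be omitted in general. In even dimensions at least four, we also determine exactly the manifolds with boundary to which McDuff's class extends from a ball.
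\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented manifold of dimension $n\ge2$ with non-empty boundary, and let $\omega$ be a volume form on $M$ of total volume $v$. Let $G$ be a group of $\omega$-preserving $C^\infty$-diffeomorphisms of $M$, let $Q$ be the group of their restrictions to $\partial M$, and let $K$ be the kernel of $G\to Q$. We give these three groups the discrete topology and obtain a fibration
\begin{equation}\label{eq:fib}
BK\longrightarrow BG\xrightarrow{\ r\ }BQ .
\end{equation}
The basic example is the identity component $G=\Diff_{\omega,0}(M)$, for which $Q=\Diff_0(\partial M)$. Coefficients are real unless otherwise stated.

Suppose that $\partial M$ is a real homology sphere. Then the universal foliated $\partial M$-bundle $E_Q\to BQ$ has an Euler class $e\in\HH^n(BQ)$. By a \emph{Pontryagin class} $p_i\in\HH^{4i}(BQ)$ we mean any class whose pullback to $E_Q$ is the $i$-th Pontryagin class of the vertical tangent bundle. For $\partial M=S^{n-1}$, the usual Pontryagin classes of sphere bundles have this property \cite[Corollary 3.2]{Mar26}. For $Q=\Diff_+(S^{n-1})$ with $n$ even, the classes $e$ and $p_i$ $(i<n/2)$ are non-zero \cite{Nar23b}.

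Recall that a class $x$ on the fiber of a fibration \emph{transgresses} to a class $y$ on the base if some cochain on the total space restricts to a representative of $x$ and has as coboundary the pullback of a representative of $y$. Tsuboi \cite{Tsu00} showed that for $M=D^2$ the Calabi invariant transgresses to a multiple of $e$. Bowden \cite{Bow11} treated surfaces of higher genus by passing to the kernel of the flux homomorphism, and Kim and Maruyama \cite{KM25} treated non-orientable surfaces.

Call $M$ \emph{acyclic} if $\HH^l(M,\partial M)=0$ for all $l<n$. For acyclic $M$ with $\partial M\cong S^{n-1}$ and for $G=\Diff_{\omega,0}(M)$, Maruyama \cite{Mar24} constructed a class of degree $n-1$ that transgresses to $-v^2e$. It is related to McDuff's secondary class, which lives on the following space. Let $\BB(M)$ be the homotopy fiber of
\[
B\Diff^c_{\omega,0}(\Int M)^\delta\to B\Diff^c_{\omega,0}(\Int M),
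\]
where $c$ indicates compact support and $\delta$ the discrete topology. Fix a closed ball $D\subset\Int M$. McDuff's class $s(D)\in\HH^{n-1}(\BB(D))$ is non-zero exactly when $n$ is even \cite{McD83a}. Maruyama's class pulls back to $s(D)$.

In this paper we remove the acyclicity assumption and treat the Pontryagin classes along with the Euler class. Let $E\to BG$ be the universal foliated $M$-bundle. In Section \ref{sec:flux} we define a \emph{flux class} $\Theta\in\HH^n(E,\partial E)$ and a fibration $\tB G\to BG$ on which $\Theta$ is trivialized. Its fiber has $j$-th homotopy group $\HH^{n-1-j}(M,\partial M)$. It plays the role that the kernel of the flux homomorphism plays for surfaces. Writing $\tB K$ for the preimage of $BK$, we get a fibration
\begin{equation}\label{eq:tfib}
\tB K\longrightarrow \tB G\longrightarrow BQ .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
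Assume that $\partial M$ is a real homology sphere. There are a class $c(M)\in\HH^{n-1}(\tB K)$ and, for each Pontryagin class $p_i$, a class $b_i(M)\in\HH^{4i-1}(\tB K)$ with the following properties.
\begin{enumerate}
\item In \eqref{eq:tfib}, $c(M)$ transgresses to $-v^2e$ and $b_i(M)$ transgresses to $-v\,p_i$.
\item Suppose that $G$ contains $\Diff^c_{\omega,0}(\Int D)$. Then $c(M)$ pulls back to $s(D)$ under a lift of $\BB(D)\to BK$, so $c(M)\neq0$ if $n$ is even. Moreover, $b_i(M)\ne0$ if $4i<n$.
\item If $M$ is acyclic, then \eqref{eq:tfib} is weakly equivalent to \eqref{eq:fib}. For $G=\Diff_{\omega,0}(M)$, the class $c(M)$ then restricts to Maruyama's class on the identity component $\Diff_{\omega,0}(M,\partial M)$ of $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\Theta=0$, in particular if $M$ is acyclic, then $e$ and all $p_i$ are transgressions in \eqref{eq:fib}. Hence they vanish on $BG$.
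\end{corollary}

The Pontryagin part has content also in odd dimensions, where $e=0$. On $BG$ itself, the Euler class is given by the flux.

\begin{theorem}\label{thm:formula}
If $n$ is even and $\partial M$ is a real homology sphere, then
\[
v^2\,r^*e=-\int_M\Theta\cup\Theta\quad\text{in }\HH^n(BG).
\]
\end{theorem}

One may ask whether the passage to $\tB G$ is needed. The first question is whether McDuff's class extends from $D$ to $M$ at all, and we answer it completely on $\BB(M)$. Let $\Fr(M)$ be the oriented frame bundle and set
\[
F_k(M)=\operatorname{im}\bigl(\HH_k(\Fr(M))\to\HH_k(M)\bigr).
\]
McDuff's primary classes $c_k(M)$ \cite{McD83a} can be read as higher flux homomorphisms $\Flux_k\colon\HH_k(\BB(M);\ZZ)\to\HH_k(M)$ (see Section \ref{subsec:McDuff}).

\begin{theorem}\label{thm:criterion}
Let $n\ge3$, and let the non-empty boundary $\partial M$ be arbitrary.
\begin{enumerate}
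\item For $0<k<n$, the image of $\Flux_k$ is $F_k(M)$.
\item If $n$ is even, then $s(D)$ is the restriction of a class in $\HH^{n-1}(\BB(M))$ if and only if the intersection pairing $F_k(M)\times F_{n-k}(M)\to\RR$ is zero for all $0<k<n$.
\end{enumerate}
\end{theorem}

For example, the condition in (2) fails for $\mathbb{CP}^2$ with a ball removed. It holds for $\mathbb{CP}^m$ $(m\ge3)$ and $\mathbb{HP}^m$ $(m\ge 2)$ with a ball removed, since there every cohomology class of degree at least four is a multiple of the first Pontryagin class. So McDuff's class exists on some non-acyclic manifolds with sphere boundary, but only with the help of Pontryagin classes.

\begin{corollary}\label{cor:criterion}
Let $n\ge4$ be even and let $\partial M$ be a real homology sphere. Assume that the real Pontryagin classes of $M$ vanish, which is automatic for $n=4$. Then some class in $\HH^{n-1}(B\Diff_{\omega,0}(M,\partial M)^\delta)$ pulls back to $s(D)$ if and only if $M$ is acyclic.
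\end{corollary}

The second question is whether some other class could transgress to $e$ in \eqref{eq:fib}, that is, whether $r^*e=0$. In general it cannot, as $S^2\times S^{n-2}$ with a ball removed already shows.

\begin{theorem}\label{thm:survive}
Let $\hM$ be a closed simply connected manifold of even dimension $n\ge4$ with non-zero Euler characteristic and vanishing real Pontryagin classes. Let $M$ be the complement of an open ball in $\hM$, with any volume form, and let $G=\Diff_{\omega,0}(M)$. Then $r^*e=0$ if and only if $M$ is acyclic.
\end{theorem}

For non-acyclic manifolds that satisfy the condition of Theorem \ref{thm:criterion} (2), we do not decide whether the extended class descends from $\BB(M)$ to the discrete group.

Several ingredients come from earlier work. That the transverse volume form has square zero is behind the vanishing of the Euler class in \cite{Mit92,HM94}. Nosaka \cite{Nos26} uses it to get a quadratic identity like Theorem \ref{thm:formula} for closed aspherical manifolds, and he obtains a vanishing theorem for McDuff's top class from Pontryagin classes. That this form annihilates the Pontryagin forms of a Bott connection is the basis of Hurder's $\mu$-classes \cite{Hur83}. For $4i<n$, our $b_i(M)$ restricts on a ball to the fiber integral of such a class, and its non-vanishing is in the spirit of Hurder's results. Maruyama \cite{Mar26} recently used Bott connections and averaging to prove that $p_i=0$ when the holonomy preserves a volume form on the sphere itself; here no measure on the boundary need be preserved. The fiberwise use of McDuff's homology equivalence in Section \ref{sec:survive} follows Nariman \cite{Nar23b}.

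\section{Preliminaries}

\subsection{Simplicial de Rham theory}

A \emph{foliated $M$-bundle} $E\to X$ over a simplicial set $X$ assigns to each $p$-simplex $\sigma$ a smooth $M$-bundle $E_\sigma\to\Delta^p$ with a flat connection, compatibly with faces and degeneracies. The fibers over the vertices are identified with $M$, and we assume that the holonomy preserves $\omega$. We take the nerve as our model of $BG$.

A \emph{form} on $E$ is a compatible family of smooth forms on the $E_\sigma$. We write $A^*(E)$ and $A^*(X)$ for the algebras of forms, and $A^*(E,\partial E)$ for the forms whose pullback to the boundary bundle is zero. They compute the real cohomology rings of the realizations (see \cite{Dup78}). Forms prescribed compatibly on $\partial E$ and over a simplicial subset extend to $E$, by induction over skeleta. We use the same symbol for a form and for its pullbacks. Fiber integration is normalized by $\int_M\alpha\wedge\gamma=\alpha\wedge\int_M\gamma$ for $\alpha\in A^*(X)$. Thus $\int_{\partial M}$ commutes with $d$, and
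\begin{equation}\label{eq:stokes}
\int_Md\gamma=d\int_M\gamma+(-1)^{\deg\gamma-n+1}\int_{\partial M}\gamma .
\end{equation}

The holonomy identifies $E_\sigma$ with $\Delta^p\times M$, with horizontal leaves. Pulling back $\omega$ in these coordinates gives the \emph{transverse volume form} $\Omega\in A^n(E,\partial E)$. It is closed, and $\Omega\wedge\gamma=0$ whenever $\gamma$ vanishes on the leaves. In particular $\Omega\wedge\Omega=0$.

\subsection{Euler and Pontryagin forms}\label{subsec:forms}

Let $\nabla$ be a connection on $TM$. Transporting it from the vertex fibers of $E_\sigma$ along the leaves gives connections $\nabla_0,\dots,\nabla_p$ on the vertical tangent bundle, each equal to the trivial connection in the leaf direction. The connections $\sum_jt_j\nabla_j$, where the $t_j$ are the barycentric coordinates, form the \emph{Bott connection} on $E$ \cite{Bot78}. Its curvature vanishes on the leaves. Hence its Pontryagin forms $P_i\in A^{4i}(E)$ satisfy
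\begin{equation}\label{eq:bott}
P_i\wedge\Omega=0\qquad(i\ge1).
\end{equation}

Now let $\partial M$ be a real homology sphere. By the Gysin sequence, there are a closed form $\chi\in A^n(BQ)$ representing $e$ and a form $\psi\in A^{n-1}(E_Q)$ with
\[
d\psi=-\chi,\qquad\int_{\partial M}\psi=1 .
\]
Choose $\nabla$ to be flat on $D$ and adapted to the boundary, in the following sense. On $TM|_{\partial M}$ it preserves $T\partial M$, where it induces a connection $\nabla^\partial$. On the quotient, which $\omega$ identifies with $(\det T\partial M)^*$, it induces the connection determined by $\nabla^\partial$. Such a $\nabla$ is obtained from a collar and a partition of unity.

Over $\partial E$ the curvature of the Bott connection is then block triangular, and its diagonal blocks depend only on the boundary values of the holonomy. So $P_i|_{\partial E}$ is pulled back from a form on $E_Q$ representing the $i$-th Pontryagin class of the vertical tangent bundle. Given a Pontryagin class $p_i$, we can therefore choose a closed form $\eta_i\in A^{4i}(BQ)$ representing it and $\beta_i\in A^{4i-1}(E_Q)$ with
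\begin{equation}\label{eq:beta}
P_i|_{\partial E}=\eta_i+d\beta_i .
\end{equation}

We also need the standard Koszul model (see \cite[\S15]{FHT01}). The cohomology of a principal $SO(n)$-bundle over a manifold $N$ is computed by $A^*(N)\otimes\Lambda(h_1,\dots,h_m)$, where $m=\lfloor(n-1)/2\rfloor$ and $\deg h_i=4i-1$, with one more generator $h_e$ of degree $n-1$ if $n$ is even. The forms $dh_i$ and $dh_e$ represent the Pontryagin classes and the Euler class. The same model applies to the bundle of oriented isometries between two oriented vector bundles of rank $n$; the differentials then represent the differences of their characteristic classes. In particular, if the real Pontryagin classes of $M$ vanish, then $F_k(M)=\HH_k(M)$ for $k<n$.

\subsection{McDuff's classes}\label{subsec:McDuff}

A $p$-simplex of $\BB(M)$ is a smooth map $\sigma\colon\Delta^p\to\Diff^c_{\omega,0}(\Int M)$, taken modulo right translation. The fibers of $(t,x)\mapsto\sigma(t)^{-1}(x)$ make $\BB(M)\times M$ a foliated bundle. The space $\BB(D)$ is a simplicial subset of $\BB(M)$. Forms on $M$ are pulled back to $\BB(M)\times M$ by the projection. We set
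\[
\Theta=[\Omega-\omega]\in\HH^n(\BB(M)\times(M,\partial M)).
\]
For $0<k<n$ we define $\Flux_k$ by
\[
\langle x,\Flux_k(z)\rangle=\Bigl\langle\int_Mx\cup\Theta,\ z\Bigr\rangle\qquad(x\in\HH^k(M)).
\]
Up to sign and Poincar\'e duality, the maps $\Flux_k$ are the K\"unneth components of $\Theta$.

Over each simplex of $\BB(D)$, the form $\Omega-\omega$ has compact support in $\Int D$, and its fiber integral is zero. Hence $\Omega-\omega=d\xi$ over $\BB(D)$, for a form $\xi$ with the same support property. For any primitive $\lambda_0$ of $\omega$, McDuff's secondary class is
\begin{equation}\label{eq:s}
s(D)=\Bigl[\int_D(\lambda_0+\xi)\wedge\Omega\Bigr].
\end{equation}

Linear interpolation between the Bott connection and the pullback of $\nabla$ gives Chern--Simons forms $\tau_i$ on $\BB(M)\times M$ with
\begin{equation}\label{eq:tau}
d\tau_i=p_i(\nabla)-P_i .
\end{equation}
Over $\BB(D)$, the form $\tau_i$ is supported in $\Int D$.

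\subsection{Haefliger structures}\label{subsec:Haefliger}

Let $\Gamma$ be the groupoid of germs of volume-preserving diffeomorphisms of $\RR^n$. We regard the derivative map $B\Gamma\to BSL_n(\RR)$ as a fibration with fiber $Y$, and write $\mu\in\HH^n(B\Gamma)$ for the universal transverse volume class. A \emph{lift} of an $SL_n(\RR)$-bundle is a lift of its classifying map to $B\Gamma$, and its \emph{volume class} is the pullback of $\mu$. The form $\omega$ determines a lift $\ell_0$ of $TM$. Let $\cS(M)$ be the component of $\ell_0$ in the space of lifts of $TM$ that equal $\ell_0$ on $\partial M$.

\begin{theorem}[Haefliger \cite{Hae71}, McDuff \cite{McD82,McD83b}]\label{thm:HM}
Let $n\ge3$.
\begin{enumerate}
\item The space $Y$ is $(n-1)$-connected, and $\mu$ gives an isomorphism $\pi_n(Y)\cong\RR$.
\item The map $\BB(M)\to\cS(M)$ that classifies the foliation on $\BB(M)\times M$ is an integral homology isomorphism.
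\end{enumerate}
\end{theorem}

See also \cite[Example 3.5]{Nar23a}. The map in (2) is natural for the inclusion $D\subset M$, so it also identifies the homology of the pairs $(\BB(M),\BB(D))$ and $(\cS(M),\cS(D))$.

By (1), if two lifts agree on a subcomplex, the difference of their volume classes is a relative class, and it is the primary obstruction to a relative homotopy between them. In dimension at most $n$ it is the only obstruction. For a family $a$ of lifts of $TM$ we denote the difference class of $a$ and $\ell_0$ by $\Theta(a)$. For the family over $\BB(M)$ it is $[\Omega-\omega]$. A lift equal to $\ell_0$ on $\partial M$ lies in $\cS(M)$ exactly when its difference class has integral zero. In particular,
\begin{equation}\label{eq:component}
\text{an element of $\cS(M)$ that equals $\ell_0$ outside $\Int D$ lies in $\cS(D)$.}
\end{equation}

\section{The flux class and the space $\tB G$}\label{sec:flux}

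In this section $\partial M$ is a real homology sphere. Let $\lambda\in A^{n-1}(E)$ be any extension of the form $v\psi$ on $\partial E$, and set
\begin{equation}\label{eq:theta}
\theta=\Omega-v\chi-d\lambda .
\end{equation}
The form $\theta$ is closed and vanishes on $\partial E$. By \eqref{eq:stokes}, $\int_M\theta=v-v=0$.

\begin{definition}
The \emph{flux class} is $\Theta=[\theta]\in\HH^n(E,\partial E)$.
\end{definition}

A different $\lambda$ changes $\theta$ by a relative coboundary. By the Gysin sequence, any other choice of $(\chi,\psi)$ has the form $(\chi-d\alpha,\ \psi+\alpha+d\gamma)$ with $\alpha\in A^{n-1}(BQ)$. Extending $\gamma$ to $E$ and replacing $\lambda$ by $\lambda+v(\alpha+d\gamma)$ gives the same $\theta$. So $\Theta$ is independent of the choices.

Let $\psi_0$ be the value of $\psi$ over the vertex of $BQ$. Since $\int_M\omega=v\int_{\partial M}\psi_0$, there is $\lambda_0\in A^{n-1}(M)$ with
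\begin{equation}\label{eq:lambda0}
d\lambda_0=\omega,\qquad\lambda_0|_{\partial M}=v\psi_0 .
\end{equation}
Over $BK$ we have $\chi=0$ and $\psi=\psi_0$. Taking $\lambda=\lambda_0$ over $\BB(M)$ shows that our two uses of the symbol $\Theta$ agree.

\begin{definition}
A simplex of $\tB G$ is a pair $(\sigma,\lambda_\sigma)$, where $\sigma$ is a simplex of $BG$ and $\lambda_\sigma$ is an $(n-1)$-form on $E_\sigma$ with
\[
d\lambda_\sigma=\Omega-v\chi,\qquad\lambda_\sigma|_{\partial E_\sigma}=v\psi .
\]
Faces and degeneracies are given by pullback.
\end{definition}

Thus over $\tB G$ there is a tautological form $\lambda$ for which $\theta=0$.

\begin{proposition}\label{prop:cover}
The map $\tB G\to BG$ is a Kan fibration. Its fiber is non-empty and has $\pi_j\cong\HH^{n-1-j}(M,\partial M)$ for $j\ge0$. A simplicial map $X\to BG$ lifts to $\tB G$ if and only if the pullback of $\Theta$ is zero.
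\end{proposition}

\begin{proof}
Let $\Lambda\subset\Delta^p$ be a horn. The linear contraction of $\Delta^p$ to the apex of $\Lambda$ preserves each face of $\Lambda$. Its homotopy operator shows the following.
\begin{itemize}
\item[$(*)$] A closed form on $\Delta^p\times M$ that vanishes on $\Lambda\times M\cup\Delta^p\times\partial M$ has a primitive that vanishes there.
\end{itemize}
Given a lift of $\Lambda$ over a simplex $\sigma$, extend the forms on the horn and $v\psi$ to a form $\lambda'$ on $E_\sigma$. By $(*)$, we have $\Omega-v\chi-d\lambda'=d\zeta$ with $\zeta$ vanishing over the horn and on $\partial E_\sigma$. Then $\lambda'+\zeta$ fills the horn.

The fiber contains $\lambda_0$. Subtracting $\lambda_0$ identifies it with the simplicial vector space of closed $(n-1)$-forms on $\Delta^\bullet\times M$ that vanish on $\Delta^\bullet\times\partial M$. An element of $\pi_j$ is represented by a closed form on $\Delta^j\times M$ that vanishes on the whole boundary. If the element is zero, this form is relatively exact by $(*)$. Conversely, if it has a relative primitive, extend the primitive to $\Delta^{j+1}\times M$ so that it vanishes on the rest of the boundary. The differential of the extension is a null-homotopy. Hence
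\[
\pi_j\cong\HH^{n-1}((\Delta^j,\partial\Delta^j)\times(M,\partial M))\cong\HH^{n-1-j}(M,\partial M).
\]

Finally, a lift of $X\to BG$ is the same as a choice of $\lambda$ over $X$ with $\theta=0$. Such a choice exists exactly when $\theta$ has a primitive vanishing on the boundary bundle.
\end{proof}

Since $G\to Q$ is surjective, $BG\to BQ$ is a Kan fibration. Composing gives the fibration \eqref{eq:tfib}.

\section{Cycles with prescribed flux}\label{sec:cycles}

In this section $n\ge3$ and $\partial M$ is arbitrary. The following lemma inserts volume along a framed cycle. We write $I=[0,1]$.

\begin{lemma}\label{lem:insert}
Let $L$ be a compact stably framed $k$-manifold with $0<k<n$, and let $f\colon(L,\partial L)\to(\Int M,\Int D)$ be a smooth map such that $f^*TM$ is trivial. Let $U\subset\Int M$ be an open neighborhood of $f(L)$ and let $t\in\RR$. Then there is a map
\[
a\colon(I^k,\partial I^k)\to(\cS(M),\cS(D))
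\]
whose values equal $\ell_0$ outside a fixed compact subset of $U$, such that
\begin{equation}\label{eq:insert}
\int_{I^k\times M}x\cup\Theta(a)=t\,\langle x,f_*[L,\partial L]\rangle\qquad\text{for all }x\in\HH^k(M,D).
\end{equation}
Here $\Theta(a)$ is taken relative to $I^k\times\partial M\cup\partial I^k\times(M\setminus\Int D)$. If $\partial L=\emptyset$, then $a=\ell_0$ near $\partial I^k$.
\end{lemma}

\begin{proof}
Since $n+k\ge2k+1$, there is a neat embedding $L\subset I^k\times U$ whose second component is close to $f$ and which sends $\partial L$ into the product of $\Int D$ with the interior of one face of $I^k$. Its normal bundle is stably trivial of rank $n>k$, hence trivial. Let $T\cong L\times D^n$ be a thin tubular neighborhood.

The pullback of $TM$ to $T$ is trivial, so its lifts are maps $T\to Y$. As $Y$ is $(n-1)$-connected and $k<n$, the lift $\ell_0$ is null-homotopic on $T$. Deform the constant family $\ell_0$ inside a slightly larger tubular neighborhood so that it becomes a constant map on $T$. Then replace it on $T$ by
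\[
L\times D^n\to D^n/\partial D^n\to Y,
\]
where the last map represents $\pm t\in\pi_n(Y)$.

The difference class of the resulting family $a$ is $\pm t$ times the Thom class of $L$. For the right choice of sign this gives \eqref{eq:insert}. The family equals $\ell_0$ on the other faces of $I^k$, so it lies in $\cS(M)$. By \eqref{eq:component}, it sends $\partial I^k$ into $\cS(D)$.
\end{proof}

We call $f$ a \emph{framed cycle} if it is as in the lemma and $L$ is closed. Rationally, framed bordism is homology. Applying this to $\Fr(M)$ shows that the classes $f_*[L]$ of framed cycles span $F_k(M)$. For a framed cycle, $a$ is a based map $S^k\to\cS(M)$, and \eqref{eq:insert} says that
\begin{equation}\label{eq:sphere}
\Theta(a)=\pm t\,\iota\times\alpha^* .
\end{equation}
Here $\iota$ is the generator of $\HH^k(S^k)$, and $\alpha^*\in\HH^{n-k}(M,\partial M)$ is the Poincar\'e dual of $\alpha=f_*[L]$.

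\begin{proof}[Proof of Theorem \ref{thm:criterion} (1)]
By \eqref{eq:sphere} and Theorem \ref{thm:HM} (2), the image of $\Flux_k$ contains every real multiple of the class of a framed cycle. Hence it contains $F_k(M)$.

For the reverse inclusion, let $x$ be a closed $k$-form on $M$ that becomes exact on $\Fr(M)$. We have to show that $\int_Mx\wedge(\Omega-\omega)$ is exact on $\BB(M)$. In the Koszul model with $dh_i=p_i(\nabla)$, we have $x=d\zeta$ for some $\zeta$. Since $\deg\zeta\le n-2$, it does not involve $h_e$. Let $\zeta'\in A^*(\BB(M)\times M)$ be obtained from $\zeta$ by substituting $\tau_i$ for $h_i$. By \eqref{eq:tau}, $d\zeta'-x$ lies in the ideal generated by the $P_i$. By \eqref{eq:bott}, we get $x\wedge\Omega=d(\zeta'\wedge\Omega)$. Also $x\wedge\omega=0$, and $\Omega$ vanishes on the boundary. Therefore
\[
\int_Mx\wedge(\Omega-\omega)=d\int_M\zeta'\wedge\Omega .\qedhere
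\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:formula}}

In this section $\partial M$ is a real homology sphere. Over any simplicial set mapping to $BG$, let $\lambda$ be an extension of $v\psi$ and let $\theta$ be as in \eqref{eq:theta}. Define forms on the base by
\begin{gather*}
u=\int_M\lambda\wedge(\Omega+\theta),\qquad
w_i=\int_MP_i\wedge\lambda+v\int_{\partial M}\beta_i\wedge\psi,\\
\kappa_i=\int_MP_i-(-1)^n\int_{\partial M}\beta_i .
\end{gather*}

\begin{proposition}[transgression formulas]\label{prop:formulas}
If $n$ is even or $\theta=0$, then
\begin{equation}\label{eq:du}
du=-v^2\chi-\int_M\theta\wedge\theta .
\end{equation}
For every $n$, the form $\kappa_i$ is closed and
\begin{equation}\label{eq:dw}
dw_i=-v\,\eta_i-v\,\chi\wedge\kappa_i-\int_MP_i\wedge\theta .
\end{equation}
\end{proposition}

\begin{proof}
The form $\Omega+\theta$ is closed and vanishes on $\partial E$. So \eqref{eq:stokes} gives
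\[
du=\int_M(\Omega-\theta-v\chi)\wedge(\Omega+\theta).
\]
We have $\Omega\wedge\Omega=0$ and $\int_M(\Omega+\theta)=v$. Under either assumption, $\Omega\wedge\theta=\theta\wedge\Omega$. This proves \eqref{eq:du}.

By \eqref{eq:stokes} and \eqref{eq:beta},
\[
d\int_MP_i=(-1)^n\int_{\partial M}P_i=(-1)^n\,d\int_{\partial M}\beta_i ,
\]
so $\kappa_i$ is closed. By \eqref{eq:bott}, we have $d(P_i\wedge\lambda)=-v\chi\wedge P_i-P_i\wedge\theta$. Hence
\[
d\int_MP_i\wedge\lambda=-v\,\chi\wedge\int_MP_i-\int_MP_i\wedge\theta-v\int_{\partial M}P_i\wedge\psi .
\]
On the boundary, $d(\beta_i\wedge\psi)=d\beta_i\wedge\psi+(-1)^n\chi\wedge\beta_i$. Thus \eqref{eq:beta} gives
\[
\int_{\partial M}P_i\wedge\psi=\eta_i+d\int_{\partial M}\beta_i\wedge\psi-(-1)^n\chi\wedge\int_{\partial M}\beta_i .
\]
Substituting this into the previous equation gives \eqref{eq:dw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
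Apply \eqref{eq:du} over $BG$ and pass to cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Use the tautological $\lambda$ over $\tB G$, and set $u_i=w_i-v^{-1}u\wedge\kappa_i$. Since $\theta=0$, Proposition \ref{prop:formulas} gives
\[
du=-v^2\chi,\qquad du_i=-v\,\eta_i .
\]
The forms $\chi$ and $\eta_i$ pull back to zero on $\tB K$. So we can define
\[
c(M)=[u|_{\tB K}],\qquad b_i(M)=[u_i|_{\tB K}],
\]
and these classes transgress as stated.

(2) The form $\lambda=\lambda_0+\xi$ over $\BB(D)$, with $\xi$ as in Section \ref{subsec:McDuff} and $\lambda_0$ as in \eqref{eq:lambda0}, defines a lift $\BB(D)\to\tB K$. Outside $D$ we have $\lambda\wedge\Omega=\lambda_0\wedge\omega=0$. So $c(M)$ pulls back to $s(D)$ by \eqref{eq:s}.

Now let $4i<n$. Then $\kappa_i=0$ for degree reasons. The form $\int_{\partial M}\beta_i\wedge\psi$ comes from $BQ$, so it vanishes on $\tB K$. Over $\BB(D)$ we have $p_i(\nabla)\wedge\lambda_0=0$ for degree reasons, and $p_i(\nabla)\wedge\xi=0$ because $\nabla$ is flat on $D$. Hence $u_i$ pulls back to
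\[
-\int_Dd\tau_i\wedge\lambda=-d\int_D\tau_i\wedge\lambda-\int_D\tau_i\wedge\Omega .
\]
It remains to show that $b=[\int_D\tau_i\wedge\Omega]\in\HH^{4i-1}(\BB(D))$ is non-zero. This class depends only on $D$ with its volume form and connection, so we may embed $D$ in a different manifold.

Let $N$ be a closed connected oriented almost parallelizable $4i$-manifold with $\langle p_i(TN),[N]\rangle\ne0$ \cite{MK60}. Let $L\subset N$ be the complement of an open disk, so that $L$ is parallelizable. Let $M'=N\times D^{n-4i}$. Embed $D$ in $\Int M'$ so that its interior contains the closure of $(N\setminus L)\times\{0\}$, and extend $\omega|_D$ and $\nabla|_D$ to $M'$. The form $\int_{M'}\tau_i\wedge\Omega$ on $\BB(M')$ restricts to the given representative of $b$. By \eqref{eq:bott} and \eqref{eq:tau}, its differential is $\int_{M'}p_i(\nabla)\wedge(\Omega-\omega)$. So the connecting homomorphism sends $b$ to
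\[
\int_{M'}[p_i(\nabla)]\cup\Theta\in\HH^{4i}(\BB(M'),\BB(D))\cong\HH^{4i}(\cS(M'),\cS(D)).
\]
Here $[p_i(\nabla)]\in\HH^{4i}(M',D)$, and $\Theta$ is the relative difference class as in Lemma \ref{lem:insert}. Apply that lemma to $L\times\{0\}\subset M'$ with $t=1$. The class above takes the value $\langle p_i(TN),[N]\rangle\neq0$ on the resulting relative cycle. Hence $b\ne0$.

(3) By Proposition \ref{prop:cover}, $\tB G\to BG$ and $\tB K\to BK$ are Kan fibrations with contractible fibers. Choose a section of the first. Over $B\Diff_{\omega,0}(M,\partial M)^\delta$ it gives a form $\lambda$ with $d\lambda=\Omega$ whose boundary value is pulled back from $\partial M$. Integrating $\lambda$ over simplices gives a primitive $\phi=\phi^{(0)}+\dots+\phi^{(n-1)}$ of $\omega$ in the double complex of group cochains with values in $A^*(M)$. The components $\phi^{(l)}$ of form degree $l\le n-2$ vanish on $\partial M$. The same integration sends $u$ to $\int_M\phi^{(0)}\omega$, which is the cocycle of \cite[Section 3]{Mar24}.
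\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\Theta=0$, then $\tB G\to BG$ has a section by Proposition \ref{prop:cover}. Pull back $u$ and $u_i$ along it. If $M$ is acyclic, then $\partial M$ is a real homology sphere by duality, and $\Theta=0$ because a section exists.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion} (2)}

Let $n\ge4$ be even and let $\partial M$ be arbitrary. The class $s(D)$ extends to $\BB(M)$ exactly when its image $\delta s(D)\in\HH^n(\BB(M),\BB(D))$ under the connecting homomorphism is zero.

\begin{lemma}\label{lem:deltas}
There is a class $\widetilde\Theta\in\HH^n((\BB(M),\BB(D))\times(M,\partial M))$ that maps to $\Theta$ and satisfies
\[
\delta s(D)=-\int_M\widetilde\Theta\cup\widetilde\Theta .
\]
\end{lemma}

\begin{proof}
Extend the form $\xi$ of Section \ref{subsec:McDuff} by zero to $\BB(D)\times M$, and then to a form on $\BB(M)\times M$ that vanishes on $\BB(M)\times\partial M$. Let $\lambda_0$ be a primitive of $\omega$ on $M$, and set $\lambda=\lambda_0+\xi$ and $\theta=\Omega-d\lambda$. Then $\theta$ vanishes over $\BB(D)$ and on the boundary. Let $\widetilde\Theta$ be its class. The form $\int_M\lambda\wedge(\Omega+\theta)$ restricts on $\BB(D)$ to the representative \eqref{eq:s} of $s(D)$. Its differential is $\int_M(\Omega-\theta)\wedge(\Omega+\theta)=-\int_M\theta\wedge\theta$.
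\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion} (2)]
Suppose first that all the pairings $F_k(M)\times F_{n-k}(M)\to\RR$ vanish. Choose a homogeneous basis $\{\alpha_j\}$ of $\bigoplus_{0<k<n}\HH_k(M)$ that contains a basis of each $F_k(M)$. Since $\HH^0(M,\partial M)$ and $\HH^0(\BB(M),\BB(D))$ are zero, the K\"unneth formula gives
\[
\widetilde\Theta=\sum_jx_j\times\alpha_j^*,\qquad x_j\in\HH^*(\BB(M),\BB(D)).
\]
By Lemma \ref{lem:deltas},
\[
\delta s(D)=\sum_{j,l}\pm(\alpha_j\cdot\alpha_l)\,x_j\cup x_l ,
\]
where the sum is over pairs of complementary dimensions. If $\alpha_j\notin F_*(M)$, then $x_j$ maps to zero in $\HH^*(\BB(M))$ by Theorem \ref{thm:criterion} (1). A product of two relative classes is zero as soon as one of them vanishes in absolute cohomology. So only terms with $\alpha_j,\alpha_l\in F_*(M)$ can contribute, and these vanish by assumption. Hence $\delta s(D)=0$.

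Conversely, suppose that one of the pairings is non-zero. Then there are framed cycles $f$ and $f'$ of dimensions $k$ and $n-k$ whose classes $\alpha$ and $\alpha'$ satisfy $\alpha\cdot\alpha'\ne0$. By transversality and an ambient isotopy, we may assume that their images meet in a finite subset of $\Int D$. Choose neighborhoods $U$ and $U'$ of the images with $U\cap U'\subset\Int D$. Lemma \ref{lem:insert} with $t=1$ gives based maps
\[
a\colon S^k\to\cS(M),\qquad a'\colon S^{n-k}\to\cS(M),
\]
which are constant near the base points and are supported in $U$ and $U'$.

Let $\mathcal R$ be the space of lifts over $M\setminus\Int D$ that equal $\ell_0$ on $\partial M$. The sets $U$ and $U'$ are disjoint outside $\Int D$. So using $a(z)$ on $U$ and $a'(z')$ on $U'$ defines a map $S^k\times S^{n-k}\to\mathcal R$. It agrees with the restriction of $a\vee a'$ on $S^k\vee S^{n-k}$, and it equals $\ell_0$ near the base point. Remove from $S^k\times S^{n-k}$ a small open ball that is near the base point and away from the wedge, and call the result $X$. Then $X$ deformation retracts onto the wedge.

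The restriction map $\cS(M)\to\mathcal R$ is a Serre fibration. Hence $a\vee a'$ extends to a map $X\to\cS(M)$ covering the given map to $\mathcal R$. By \eqref{eq:component}, this is a map of pairs
\[
(X,\partial X)\to(\cS(M),\cS(D)).
\]
By Theorem \ref{thm:HM} (2), we may pull back $\widetilde\Theta$ and $\delta s(D)$ along it.

For $0<j<n$, the map $\HH^j(X,\partial X)\to\HH^j(X)$ is an isomorphism. So \eqref{eq:sphere} shows that $\widetilde\Theta$ pulls back to $\pm\iota\times\alpha^*\pm\iota'\times\alpha'^*$, where $\iota$ and $\iota'$ come from the two spheres. These satisfy $\iota^2=\iota'^2=0$, and $\iota\cup\iota'$ is a fundamental class of $(X,\partial X)$. As $n$ is even, the two cross terms in the square are equal. Lemma \ref{lem:deltas} therefore gives
\[
\langle\delta s(D),[X,\partial X]\rangle=\pm2\,\alpha\cdot\alpha'\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
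If $M$ is acyclic, take $c(M)$. Conversely, a class as in the statement pulls back to an extension of $s(D)$ to $\BB(M)$. By Section \ref{subsec:forms}, $F_k(M)=\HH_k(M)$ for $k<n$. Since $\partial M$ is a real homology sphere, the intersection pairing $\HH_k(M)\times\HH_{n-k}(M)\to\RR$ is perfect for $0<k<n$. By Theorem \ref{thm:criterion} (2) it is zero, so these groups vanish.
\end{proof}

\section{Proof of Theorem \ref{thm:survive}}\label{sec:survive}

If $M$ is acyclic, then $r^*e=0$ by Corollary \ref{cor:main}. We assume from now on that $M$ is not acyclic, and construct a homology class on which $r^*e$ is non-zero.

Choose collar coordinates $(x,s)\in S^{n-1}\times[0,\varepsilon)$ in which $\omega$ is, up to sign, the product of the round volume form and $ds$. The map $(x,s)\mapsto(ns)^{1/n}x$ identifies the open collar with a punctured ball in $\RR^n$ and preserves volume. Using this chart we identify $\hM$ with $M/\partial M$, with base point $*$. Then $\omega$ extends to a volume form on $\hM$. A linear map $T\in SL_n(\RR)$ acts near $*$ by
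\[
(x,s)\mapsto(Tx/|Tx|,\ |Tx|^ns),
\]
which is smooth up to $\partial M$.

Let $\cG$ be the group of elements of $\Diff_{\omega,0}(M)$ that are of this form near $\partial M$. We topologize it so that $\Diff^c_{\omega,0}(\Int M)$ is an open subgroup. Then $B\cG^\delta\to B\cG$ has homotopy fiber $\BB(M)$, and the linear part is a continuous homomorphism $\rho\colon\cG\to SL_n(\RR)^\delta$. On $B\cG^\delta$, the class $r^*e$ is, up to sign, the Euler class $e(\rho)$ of the flat vector bundle defined by $\rho$.

\begin{lemma}\label{lem:X}
There are a closed connected oriented $n$-manifold $X$, a smooth map $g\colon X\to\hM$ of non-zero degree, and a lift $\ell$ of the vertical tangent bundle of $X\times\hM\to X$ such that:
\begin{enumerate}
\item $g^*T\hM$ admits a flat $SL_n(\RR)$-structure;
\item the volume class of $\ell$ has integral $v$ on each fiber and vanishes on the graph $\Sigma$ of $g$.
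\end{enumerate}
\end{lemma}

\begin{proof}
Over a surface of genus two there is a flat $SL_2(\RR)$-bundle with non-zero Euler number \cite{Mil58}. The product of $n/2$ copies is a flat bundle $V\to X_1$ with $e(V)\neq0$ and trivial real Pontryagin classes. Let $Z\to\hM\times X_1$ be the bundle of oriented isometries from $V$ to $T\hM$. By the Koszul model, $\HH^j(\hM\times X_1)\to\HH^j(Z)$ is injective for $j<n$, and for $j=n$ its kernel is spanned by $e(T\hM)-e(V)$. Since $e(V)\neq0$, the projection $q\colon Z\to\hM$ is injective in cohomology. Moreover, $q^*T\hM$ is isomorphic to the pullback of $V$, so it is flat.

As $M$ is not acyclic and its Pontryagin classes vanish, there is a framed cycle of some dimension $0<k<n$ whose class $\alpha\in\HH_k(M)\cong\HH_k(\hM)$ is non-zero. Take the families of Lemma \ref{lem:insert} and extend them over $*$ by the standard lift. By \eqref{eq:sphere}, we get for every $t\in\RR$ a lift $\ell_t$ over $S^k\times\hM$ with volume class $[\omega]+t\,\iota\times\alpha^*$.

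The classes $q^*[\omega]$ and $\iota\times q^*\alpha^*$ in $\HH^n(S^k\times Z)$ are both non-zero. So there is a rational homology class on which neither vanishes. By Thom's theorem and connected sum, a non-zero multiple of it is represented by a smooth map $(\varphi,z)\colon X\to S^k\times Z$ with $X$ closed, connected and oriented. Then $g=q\circ z$ has non-zero degree and satisfies (1). Choose $t$ so that
\[
\langle g^*[\omega]+t\,\varphi^*\iota\cup g^*\alpha^*,[X]\rangle=0,
\]
and let $\ell=(\varphi\times\mathrm{id})^*\ell_t$.
\end{proof}

\begin{lemma}\label{lem:structure}
The bundle $X\times\hM\to X$ with the section $\Sigma$ admits a structure of $\cG$-bundle whose flat vector bundle, defined by $\rho$, is $g^*T\hM$.
\end{lemma}

\begin{proof}
A fiberwise tubular neighborhood identifies a neighborhood of $\Sigma$ with a neighborhood of the zero section in the flat bundle $g^*T\hM$. Choose fiberwise volume forms of total volume $v$ that agree with the flat ones near $\Sigma$. By the disk theorem, isotopy extension, and Moser's theorem \cite{Mos65} with supports away from $\Sigma$, there are local trivializations that preserve volume and are flat near $\Sigma$. Their transition functions preserve $\omega$, and near $*$ they are linear and locally constant.

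As a smooth bundle, the associated $M$-bundle is the complement of an open tubular neighborhood of $\Sigma$. It is therefore the pullback by $g$ of the complement of an open tubular neighborhood of the diagonal in $\hM\times\hM\to\hM$. Since $\hM$ is simply connected, the monodromy in $\pi_0\Diff(M)$ is trivial. By Moser's theorem for manifolds with boundary \cite{Ban74}, $\Diff_0(M)\cap\Diff_\omega(M)=\Diff_{\omega,0}(M)$. So the structure group reduces to $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:survive}]
By rescaling the vertical tangent bundle, we regard $\ell$ as a lift for the fiberwise volume forms of Lemma \ref{lem:structure}. Over $\Sigma$ the flat structure defines a second lift, through $BSL_n(\RR)^\delta\to B\Gamma$. Its volume class is zero, because the zero section of a flat vector bundle is a leaf. The volume class of $\ell|_\Sigma$ is also zero, and $\dim\Sigma=n$. By Section \ref{subsec:Haefliger}, we can deform $\ell$ so that it equals the flat lift on $\Sigma$.

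Let $\cS_X\to X$ be the fibration whose fiber over a point consists of the lifts over the corresponding copy of $\hM$ that equal the flat lift at $\Sigma$ and have total volume $v$. This fiber is weakly equivalent to $\cS(M)$, and $\ell$ is a section of $\cS_X\to X$.

Let $X^\delta\to X$ be the pullback of the fibration $B\cG^\delta\to B\cG$ along the classifying map given by Lemma \ref{lem:structure}. Its fiber is $\BB(M)$. Over $X^\delta$ the $\hM$-bundle is foliated, and the lift that classifies the foliation restricts to the flat lift on the section. This defines a map $X^\delta\to\cS_X$ over $X$, which on each fiber is the map of Theorem \ref{thm:HM} (2). Comparing Serre spectral sequences shows that it is a homology isomorphism.

Since $\cS_X\to X$ has a section, some class $y\in\HH_n(X^\delta)$ maps to $[X]$. The class $e(\rho)$ is defined on $B\cG$, so
\[
\langle r^*e,y\rangle=\pm\langle e(g^*T\hM),[X]\rangle=\pm\deg(g)\,\langle e(T\hM),[\hM]\rangle\ne0 .
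\]
Thus $r^*e$ is non-zero on $B\cG^\delta$, and hence on $BG$.
\end{proof}

\end{document}
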